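\documentclass{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Bcom}{B_{\mathrm{com}}}
\newcommand{\Ecom}{E_{\mathrm{com}}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\SP}{\mathrm{SP}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cm}{\mathfrak{c}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\introthmref}{thm:su3}
\newtheorem*{introthm}{Theorem \ref{\introthmref}}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\title{Splitting the Commutator Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

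\begin{abstract}
The commutator map $\cm\colon\Ecom G\to B[G,G]$ detects whether a compact Lie group $G$ is abelian. Antol\'in-Camarena, Gritschacher and Villarreal asked whether $\Omega\cm$ always has a homotopy section. We show that it does not: $SU(3)$ is not even a retract of $\Omega\Ecom SU(3)$. On the other hand, for every compact Lie group a section exists at each prime not dividing the order of the Weyl group, and at no prime can this hypothesis be dropped. We also compute $\pi_i(\Ecom U(n))$ for all $i\le 2n+1$. The first unstable group is $(\Z/n!)^n$.
\end{abstract}

\section{Introduction}

Let $G$ be a compact Lie group. The spaces of commuting tuples in $G$ assemble into a subspace $\Bcom G\subseteq BG$, introduced by Adem, Cohen and Torres-Giese \cite{ACT}, and $\Ecom G$ denotes the homotopy fiber of the inclusion. Its homotopy groups classify transitionally commutative structures on trivialized $G$-bundles over spheres \cite{AG}. Antol\'in-Camarena and Villarreal \cite{AV} discovered that commutators define a map $\cm\colon\Ecom G\to B[G,G]$, and used it to prove that a connected $G$ with $\Ecom G$ contractible is abelian. With Gritschacher they removed the connectivity hypothesis \cite{AGV}, and proposed an explanation for these results: perhaps
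\[\Omega\cm\colon\Omega\Ecom G\longrightarrow[G,G]\]
always has a section up to homotopy, so that the whole commutator subgroup is a factor of $\Omega\Ecom G$ \cite[Question 21]{AGV}.

There is good evidence for such a splitting. It exists for $SU(2)$, for $O(2)$ and for the stable group $SU$ \cite{AGV}. For connected $G$ the map $\cm$ is an isomorphism on $\pi_2$, by a theorem of Villarreal \cite{Vi}. Nevertheless, the answer is negative, even for simply connected simple groups.

\begin{introthm}
The group $SU(3)$ is not a homotopy retract of $\Omega\Ecom SU(3)$, even after localizing at $2$. Moreover, if $G$ is a compact connected Lie group with a simple factor of type $A_2$, then $\Omega\cm$ has no $2$-local homotopy section.
\end{introthm}

The obstruction is a secondary cohomology operation, which we evaluate by passing from commuting matrices to their joint eigenvalues. Among disconnected groups, the splitting fails at every prime for a simpler reason.

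\renewcommand{\introthmref}{thm:monomial}
\begin{introthm}
For every prime $p$ there is an extension $G$ of a finite $p$-group by a torus such that the image of $\cm_*\colon\pi_2(\Ecom G)\to\pi_2(B[G,G])$ lies in a subgroup of index $p$.
\end{introthm}

This conflicts with a statement in \cite{GTV}; we locate the discrepancy in Remark \ref{rmk:GTV}. In both theorems the offending prime divides the order of the Weyl group $W=N_G(T)/T$, where $T$ is a maximal torus. At all other primes the proposed splitting does exist.

\renewcommand{\introthmref}{thm:split}
\begin{introthm}
Let $G$ be any compact Lie group and $p$ a prime not dividing $|W|$. Then $\Omega\cm$ has a $p$-local homotopy section.
\end{introthm}

In the last section we measure how far the stable splitting descends to $U(n)$. This requires an analogue for $\Ecom U(n)$ of Bott's calculation of $\pi_i(BU(n))$ for $i\le 2n+1$, which ends with $\pi_{2n+1}(BU(n))=\Z/n!$.

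\renewcommand{\introthmref}{thm:Un}
\begin{introthm}
Let $G$ be $U(n)$ or $SU(n)$, with $n\ge2$. Then $\Ecom G\to\Ecom U$ is $(2n+1)$-connected, and
\[\pi_i(\Ecom G)\cong\begin{cases}\Z^{d-1}& i=2d,\ 1\le d\le n,\\ 0& i\text{ odd},\ i<2n,\\ (\Z/n!)^n& i=2n+1.\end{cases}\]
Every map from a CW-complex of dimension at most $2n$ to $BSU(n)$ lifts through $\cm$ up to homotopy.
\end{introthm}

For general $n$ these groups were known for $i\le4$, by work of Adem, G\'omez and Gritschacher \cite{AGG}, and the stable groups are due to Gritschacher \cite{Gr1}. Rational stability for spaces of commuting elements was proved in \cite{RS,KT}, and integral stability theorems appear in \cite{DN,Gr2}. The result of D\u{a}d\u{a}rlat and N\'emethi \cite{DN} concerns the same configuration spaces that we use, in a range of about $2n/3$.

As a consequence of Theorem \ref{thm:Un}, the splitting for $SU(n)$ exists at every prime $p$ with $n\le(p-1)(p-2)+1$. In particular, $2$ is the only prime at which it fails for $SU(3)$. We do not decide the remaining cases in which $p$ divides $|W|$.

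\section{The maps $V_k$}

We use the model of $\Ecom G$ from \cite{AV}. Its $q$-simplices are the \emph{affinely commutative} tuples $(g_0,\ldots,g_q)$, those whose quotients $a_i=g_{i-1}^{-1}g_i$ commute with one another. The projection $\pi\colon\Ecom G\to\Bcom G$ records the $a_i$. With $[g,h]=g^{-1}h^{-1}gh$, every affinely commutative triple satisfies
\begin{equation}\label{eq:triple}
[g_0,g_1][g_1,g_2]=[g_0,g_2],
\end{equation}
and $\cm$ is the realization of $(g_0,\ldots,g_q)\mapsto([g_0,g_1],\ldots,[g_{q-1},g_q])$. When $G$ is connected, $\Bcom G$ and $\Ecom G$ are simply connected, and $\Ecom[G,G]\to\Ecom G$ is an equivalence \cite{Vi}.

A commutative cocycle can be raised to any power, an operation exploited in \cite{RV}. We need an equivariant form of it. Let $EG=|G^{\bullet+1}|$, with $G$ acting diagonally on the right, and let
\[M(G)=EG\times_G\Bcom G,\]
where $G$ acts on $\Bcom G$ by conjugation. For $k\in\Z$, the formula
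\[[h_0,\ldots,h_q;a_1,\ldots,a_q]\longmapsto(h_0a_1^kh_1^{-1},\ldots,h_{q-1}a_q^kh_q^{-1})\]
is simplicial, and defines a map $V_k\colon M(G)\to BG$ which is natural in $G$. The map $V_0$ is the bundle projection. We also write $V_k$ for the restriction to its fiber $\Bcom G$, where $V_1$ is the inclusion. Thus $\Ecom G$ is the homotopy fiber of
\[(V_0,V_1)\colon M(G)\to BG\times BG.\]

Let $\sigma\colon G\to\Omega\Bcom G$ be adjoint to the inclusion of the $1$-skeleton $\Sigma G$. Then $\Omega V_k\circ\sigma$ is the $k$-th power map of $G\simeq\Omega BG$. Since $V_0$ has a section, it follows that $(V_0,V_1)$ is surjective on homotopy groups.

For connected $G$, put $\Lambda=\pi_1(T)$ and regard $H^*(BG;\Q)$ as the ring of $W$-invariant polynomials on $\Lambda\otimes\Q$. Conjugation gives a map $\gamma\colon G/T\times BT\to\Bcom G$. Let $y\in H^2(BT;\Lambda)$ be the tautological class, and let $x\in H^2(G/T;\Lambda)$ be the class of $G/T\to EG/T\simeq BT$.

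\begin{lemma}\label{lem:Vk}
\begin{enumerate}
\item The composite $\Ecom G\xrightarrow{\cm}B[G,G]\to BG$ is homotopic to $V_{-1}\circ\pi$.
\item If $G$ is connected and $h\in\widetilde H^*(BG;\Q)$, then $\gamma^*V_k^*h=h(x+ky)$. In particular $h(x)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 is \cite[Remark 11]{AGV}. To see it directly, note that since $EG$ is contractible, $\pi$ is homotopic in $M(G)$ to the map $(g_i)\mapsto[g_0^{-1},\ldots,g_q^{-1};a_1,\ldots,a_q]$. The composite of this map with $V_{-1}$ is exactly $\cm$.

For part 2, the identity $[1,\ldots,1;ga_ig^{-1}]=[g,\ldots,g;a_i]$ shows that $\gamma$, as a map to $M(G)$, factors through $EG/T\times BT\simeq M(T)$. On $M(T)=BT\times BT$ the map $V_k$ is $(x,y)\mapsto x+ky$.
\end{proof}

\section{Groups for which $\Omega\cm$ does not split}

\subsection{The case $G=SU(3)$}

Recall that $H^*(SU(3);\F_2)$ is exterior on $x_3$ and $x_5=Sq^2x_3$. The top cell of $\Sigma SU(3)$ is invisible to primary operations. It is detected by an unstable secondary operation of the kind studied by Brown and Peterson \cite{BP}.

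\begin{lemma}\label{lem:secondary}
Let $Y$ be a space and $u\in H^4(Y;\Z_{(2)})$ a class whose square vanishes modulo $2$. If $f\colon\Sigma SU(3)\to Y$ pulls $u$ back to a generator, then $f^*$ is nonzero on $H^9(Y;\F_2)$.
\end{lemma}

\begin{proof}
We take cohomology with coefficients in $\F_2$. Let $P$ be the homotopy fiber of $\iota^2\colon K(\Z_{(2)},4)\to K(\F_2,8)$. The class $u$ lifts to a map $Y\to P$, so we may assume $Y=P$. Since $Sq^2(\iota^2)=(Sq^1\iota)^2=0$, there is a class $\Phi\in H^9(P)$ restricting to $Sq^2\iota_7$ on the fiber $K(\F_2,7)$ of $P\to K(\Z_{(2)},4)$. We will compute its suspension $\varphi\in H^8(\Omega P)$.

The looped $k$-invariant is zero, so $\Omega P\simeq K(\Z_{(2)},3)\times K(\F_2,6)$ as a space. Let $z$ and $\theta$ be the two fundamental classes. In the Serre spectral sequence of the path fibration of $P$ we have $d_4(\iota\otimes z)=\iota^2=0$. Hence $\iota\otimes z$ must be the image under $d_4$ of a class in $H^6(\Omega P)=\langle\theta,z^2\rangle$, which forces $d_4\theta=\iota\otimes z$. By naturality for the bottom cell $S^4\to P$, the class $\theta$ restricts nontrivially to $\Omega S^4$. As $H_*(\Omega S^4)$ is a tensor algebra, the reduced coproduct of $\theta$ is $z\otimes z$.

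It follows that $Sq^2\theta$ has reduced coproduct $Sq^2z\otimes z+z\otimes Sq^2z\neq0$. Now $H^8(\Omega P)$ has basis $Sq^2\theta$, $z\,Sq^2z$, while $\varphi$ is primitive and restricts nontrivially to $K(\F_2,6)$. Therefore
\[\varphi=Sq^2\theta+z\,Sq^2z.\]
The adjoint $SU(3)\to\Omega P$ of $f$ sends $z$ to $x_3$, and sends $\theta$ to $0$ because $H^6(SU(3))=0$. So it sends $\varphi$ to $x_3x_5$, and $f^*\Phi\neq0$.
\end{proof}

We apply this to the symmetric product $\SP^3(\CP^\infty)$. The powers of the generator of $H^2(\CP^\infty;\Z)$ extend additively to classes $s_j\in H^{2j}(\SP^\infty\CP^\infty;\Z)$, whose pullbacks to $(\CP^\infty)^n$ are the power sums $y_1^j+\cdots+y_n^j$. By the Dold--Thom theorem \cite{DT} they define an equivalence
\[\SP^\infty\CP^\infty\simeq\prod_{j\ge1}K(\Z,2j).\]
We also use the theorem of Steenrod and Dold \cite{Dold} that the restriction $H^*(\SP^\infty X)\to H^*(\SP^nX)$ is split surjective, for any connected CW-complex $X$ and any coefficients. Set $u=s_1^2-s_2$.

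\begin{lemma}\label{lem:SP3}
Every map $f\colon\Sigma SU(3)\to(\SP^3\CP^\infty)_{(2)}$ pulls $u$ back to a multiple of $2$.
\end{lemma}

\begin{proof}
By Newton's identities, the class
\[r=s_1^4-6s_1^2s_2+3s_2^2+8s_1s_3-6s_4\]
pulls back to $24$ times the fourth elementary symmetric function, which is zero in three variables. So $r$ is a torsion element of $H^8(\SP^3\CP^\infty;\Z)$. The spaces $K(\Z,2j)$ have no integral homology in odd degrees below $9$, so $H^8(\SP^\infty\CP^\infty;\Z)$ is torsion-free, and so is its summand $H^8(\SP^3\CP^\infty;\Z)$. Hence $r=0$ on $\SP^3\CP^\infty$. Modulo $2$ this says that $u^2=0$.

By Serre's description of the cohomology of Eilenberg--MacLane spaces, $H^9(\SP^\infty\CP^\infty;\F_2)$ is spanned by $s_1Sq^3s_2$ and $Sq^3s_3=Sq^1Sq^2s_3$. These classes therefore span $H^9(\SP^3\CP^\infty;\F_2)$ too. Both are killed by $f^*$, since $\Sigma SU(3)$ has no cohomology in degrees $2$ and $8$. Now apply Lemma \ref{lem:secondary}.
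\end{proof}

\begin{proposition}\label{prop:even}
There is no map $f\colon\Sigma SU(3)\to(\Ecom SU(3))_{(2)}$ such that $\cm\circ f$ is a $2$-local isomorphism on $\pi_4$.
\end{proposition}

\begin{proof}
The joint eigenvalues of commuting matrices give maps $\Hom(\Z^q,U(3))\to\SP^3((S^1)^q)$. These are simplicial, and realize to a map
\[\epsilon\colon\Bcom U(3)\to\SP^3(BS^1)\simeq\SP^3\CP^\infty.\]
Writing $e_2$ for the second elementary symmetric function, we have
\[\gamma^*\epsilon^*u=2e_2(y)=e_2(x+y)+e_2(x-y)-2e_2(x).\]
For the unitary groups $\gamma^*$ is injective on rational cohomology \cite[Theorem 6.1]{ACT}. So Lemma \ref{lem:Vk} gives $\epsilon^*u=V_1^*c_2+V_{-1}^*c_2$ rationally, and thus $\pi^*\epsilon^*u=\cm^*c_2$ in $H^4(\Ecom SU(3);\Q)$. If $f$ existed, $\epsilon\pi f$ would pull $u$ back to a generator, contrary to Lemma \ref{lem:SP3}.
\end{proof}

\begin{lemma}\label{lem:PU3}
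The map $\Ecom SU(3)\to\Ecom PU(3)$ is a $2$-local equivalence.
\end{lemma}

\begin{proof}
It suffices to show that $\Bcom SU(3)\to\Bcom PU(3)$ is a $\Z_{(2)}$-homology isomorphism. Let $B'$ be its image. This is the quotient of $\Bcom SU(3)$ by a free action of the simplicial group $B(\Z/3)$, so $\Bcom SU(3)\to B'$ has $\Z_{(2)}$-acyclic homotopy fiber.

A commuting tuple in $PU(3)$ with no commuting lift generates a conjugate of the self-centralizing subgroup $A\cong(\Z/3)^2$ spanned by the clock and shift matrices. Therefore
\[\Bcom PU(3)/B'\cong PU(3)_+\wedge_{N(A)}\Bigl(BA\Big/\bigvee_CBC\Bigr),\]
where $C$ runs over the four subgroups of order $3$. The space in parentheses is $\Z_{(2)}$-acyclic and the normalizer $N(A)$ acts freely on $PU(3)$, so this quotient is $\Z_{(2)}$-acyclic.
\end{proof}

\begin{theorem}\label{thm:su3}
The group $SU(3)$ is not a homotopy retract of $\Omega\Ecom SU(3)$, even after localizing at $2$. Moreover, if $G$ is a compact connected Lie group with a simple factor of type $A_2$, then $\Omega\cm$ has no $2$-local homotopy section.
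\end{theorem}

\begin{proof}
The map $\cm_*\colon\pi_4(\Ecom SU(3))\to\pi_4(BSU(3))=\Z$ is an isomorphism: its source is $\Z$ by \cite{AGG}, and it is onto because of the splitting for $SU(2)$ \cite{AGV}. (This is also a case of the calculation in Section \ref{sec:Un}.) A $2$-local map $SU(3)\to\Omega\Ecom SU(3)$ with a left inverse is thus an isomorphism on $\pi_3$, and its adjoint contradicts Proposition \ref{prop:even}.

If $G$ has a factor of type $A_2$, there are homomorphisms $SU(3)\to G\to PU(3)$ whose composite is the covering map. By naturality of $\cm$, a $2$-local section for $G$ would give a map $f\colon\Sigma SU(3)\to(\Ecom PU(3))_{(2)}$ with $\cm\circ f$ a $2$-local isomorphism on $\pi_4$. Lemma \ref{lem:PU3} and Proposition \ref{prop:even} rule this out.
\end{proof}

\subsection{The case of monomial groups}

\begin{theorem}\label{thm:monomial}
For every prime $p$ there is an extension $G$ of a finite $p$-group by a torus such that the image of $\cm_*\colon\pi_2(\Ecom G)\to\pi_2(B[G,G])$ lies in a subgroup of index $p$.
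\end{theorem}

\begin{proof}
Let $F$ be a non-abelian $p$-group of order $N$. Let $H=(S^1)^N\rtimes F\subset U(N)$ be generated by the diagonal matrices and the regular representation, and put
\[G=H/S^1=T\rtimes F,\qquad\widetilde G=(H\cap SU(N))/\mu_{N/p},\]
where $S^1$ and $\mu_{N/p}$ consist of scalar matrices. Since $F$ permutes the coordinates transitively, $T\subseteq[G,G]$. So $\pi_2(B[G,G])=\pi_2(BG)=\pi_1(T)$. The map $\widetilde G\to G$ is a central extension by $\Z/p$ in which the preimage of $T$ is connected, so $\pi_2(B\widetilde G)$ has index $p$ in $\pi_2(BG)$.

We claim that commuting elements of $G$ have commuting lifts in $\widetilde G$. Suppose $a,b\in H$ and $[a,b]$ is a scalar $\zeta$. The images of $a$ and $b$ in $F$ generate an abelian, hence proper, subgroup $A$. Both matrices preserve the coordinate subspace $\C^A$, and taking determinants there gives $\zeta^{|A|}=1$. Thus $\zeta\in\mu_{N/p}$, as claimed.

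Consequently affinely commutative tuples in $G$ lift to affinely commutative tuples in $\widetilde G$. The element $[\tilde g,\tilde h]\in\widetilde G$ depends only on $g,h\in G$, and does so continuously. By (\ref{eq:triple}) these lifted commutators define a map $\Ecom G\to B\widetilde G$ which lifts the composite $\Ecom G\xrightarrow{\cm}B[G,G]\to BG$.
\end{proof}

\begin{remark}\label{rmk:GTV}
In \cite[Section 3]{GTV} the splitting is asserted for all extensions of finite groups by tori. It is deduced there from the assertion that every element of the identity component $[G,G]_0$ is a commutator, which fails for the groups above. Indeed, a commutator belonging to $T=[G,G]_0$ lies in $[T,A]$ for some abelian $A\subset F$. These finitely many subtori have dimensions $N-N/|A|<N-1=\dim T$, so they do not cover $T$.
\end{remark}

\section{The map $\cm$ at primes not dividing $|W|$}

The section $\sigma$ is of no direct use, because the effect of $\Omega V_k\circ\sigma$ on homotopy groups is linear in $k$. We need a map for which this effect vanishes at $k=0$ and $k=1$, but not at $k=-1$. We will produce one by twisting $\sigma$ with the tautological $T$-bundle over the flag manifold.

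For connected $G$, let $\widehat G=G/T\times_WT$ and let $\rho\colon\widehat G\to G$ be the conjugation map. If $p$ does not divide $|W|$, then $\rho$ is a $\Z_{(p)}$-homology isomorphism \cite[Theorem 4.3]{Baird}. This has two consequences. First, $H^*(G;\Z_{(p)})$ embeds in $H^*(G/T\times T;\Z_{(p)})$, so it is torsion-free. Second, $(G/T)/W$ is $\Z_{(p)}$-acyclic, being a retract of $\widehat G$ on which $\rho$ is constant.

\begin{lemma}\label{lem:twist}
Let $G$ be connected, let $p$ be a prime not dividing $|W|$, and let $b$ be a multiple of $|W|$. There is a map $s\colon G\to\Omega(\Bcom G)_{(p)}$ such that, for all $k\in\Z$ and $d\ge1$, the composite $\Omega V_k\circ s$ multiplies the primitive elements of $H^{2d-1}(G;\Q)$ by $kb(1+kb)^{d-1}$.
\end{lemma}

\begin{proof}
The map $\gamma$ factors through $G/T\times_WBT$. This is a bundle of topological abelian groups over $(G/T)/W$ with fiber $K(\Lambda,2)$. So the lifts to it of the projection $S^1\times\widehat G\to(G/T)/W$ are classified by the group $H^2(S^1\times\widehat G;\Lambda)$, with local coefficients.

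Let $\tau\in H^2(S^1\times T;\Lambda)$ be the class of $S^1\times T\to\Sigma T\to BT$. On the $W$-cover $S^1\times G/T\times T$ of $S^1\times\widehat G$, the class $x+\tau$ is $W$-invariant. Take the lift corresponding to $b/|W|$ times its transfer. We obtain a map
\[F\colon S^1\times\widehat G\to G/T\times_WBT\to(\Bcom G)_{(p)},\]
for which $y$ pulls back to $b(x+\tau)$ on the cover.

The target of $F$ is simply connected and $p$-local, so $F\simeq F'\circ(1\times\rho)$ for some map $F'$ defined on $S^1\times G$. On $\{1\}\times\widehat G$ the class defining $F$ comes from $(G/T)/W$, so there $F$ factors through a $\Z_{(p)}$-acyclic space and is nullhomotopic. Hence $F'$ is nullhomotopic on $\{1\}\times G$. It is also nullhomotopic on $S^1\times\{1\}$, so it factors through $\Sigma G$. Let $s$ be the adjoint of the resulting map.

Every primitive element of $H^{2d-1}(G;\Q)$ is the suspension of an invariant polynomial $h$ of degree $d$. We compute in the rational cohomology of $S^1\times G/T\times T$, in which that of $\Sigma G$ embeds. There $h(x)=0$, and the product of any two coordinates of $\tau$ vanishes. By Lemma \ref{lem:Vk}, the pullback of $h$ along $V_k\circ F$ is
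\[h\bigl((1+kb)x+kb\tau\bigr)=kb(1+kb)^{d-1}\,Dh_x(\tau),\]
where $Dh_x$ is the derivative of $h$ at $x$. The standard map $\Sigma G\to\Bcom G\to BG$ corresponds to $y=\tau$ and $k=1$, and pulls $h$ back to $h(x+\tau)=Dh_x(\tau)$. Comparing the two expressions proves the lemma.
\end{proof}

When $[G,G]$ or $\Omega\Ecom G$ is disconnected, we localize it one component at a time.

\begin{theorem}\label{thm:split}
Let $G$ be any compact Lie group and $p$ a prime not dividing $|W|$. Then $\Omega\cm$ has a $p$-local homotopy section.
\end{theorem}

\begin{proof}
We localize all spaces and homotopy groups at $p$. It is enough to find a map into $\Omega\Ecom G$ whose composite with $\Omega\cm$ is an equivalence.

Suppose first that $G$ is connected, simply connected and nontrivial. Then $|W|$ is even, so $p$ is odd. Choose a multiple $b$ of $|W|$ with $b\equiv1\pmod p$, let $s$ be given by Lemma \ref{lem:twist}, and put $v_k=\Omega V_k\circ s\colon G\to G$. In the group of homotopy classes of maps $G\to\Omega\Bcom G$, form
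\[s'=s\cdot(\sigma\circ v_1)^{-1}.\]
Then $\Omega V_1\circ s'$ is nullhomotopic, so $s'$ lifts to a map $s''\colon G\to\Omega\Ecom G$. By Lemma \ref{lem:Vk},
\[\Omega\cm\circ s''\simeq\Omega V_{-1}\circ s'\simeq v_{-1}\cdot v_1.\]
The ring $H^*(G;\Q)$ is exterior on primitive classes of degrees $2d-1$ with $d\ge2$. The map $v_{-1}\cdot v_1$ multiplies such a class by
\[b(1+b)^{d-1}-b(1-b)^{d-1}\equiv2^{d-1}\pmod p.\]
So its determinant on each of the free modules $H^i(G;\Z_{(p)})$ is a unit, and it is an equivalence.

Now let $G$ be arbitrary. Since $\Omega\cm$ is a loop map and is surjective on components \cite[Proposition 9]{AGV}, we only need a section over $K=[G,G]_0$. Let $D=[G_0,G_0]$ and $\Gamma=\pi_0(G)$. The order of $W$ is $|\Gamma|$ times the order of the Weyl group of $D$, so both of these are prime to $p$. By the first case and naturality, the map $\widetilde D\to K$ from the universal cover of $D$ lifts through $\Omega\cm$. This map is an isomorphism on $\pi_i$ for $i\ge2$.

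For $\pi_1$ we refine an argument of Villarreal \cite{Vi}. The finite group $\pi_1(D)$ has order prime to $p$, because $H^*(D;\Z_{(p)})$ is torsion-free. Let $S$ be the torus $G_0/D$, and let $L=\pi_1(S)_{(p)}=\pi_1(G_0)_{(p)}$. Then $L=L^\Gamma\oplus IL$, where $I$ is the augmentation ideal of $\Z\Gamma$. It follows that the subtorus $S'=[G/D,S]$ has $\pi_1(S')_{(p)}=IL$. The center of $(G/D)/S'$ has finite index, so by Schur's theorem its commutator subgroup is finite. Thus $K/D=S'$ and $\pi_1(K)_{(p)}=IL$.

This free $\Z_{(p)}$-module is generated by the loops $t\mapsto[g,\lambda(t)]$, with $g\in G$ and $\lambda$ a loop in $G_0$, so it has a basis consisting of $m$ such loops, for some $m$. They factor through the reduced commutator $G\wedge G\to[G,G]$, which lifts through $\Omega\cm$ \cite[Section 3.1]{AV}. Multiplying all our lifts gives a map $\widetilde D\times(S^1)^m\to\Omega\Ecom G$. Its composite with $\Omega\cm$ is a map to $K$ inducing isomorphisms on all homotopy groups.
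\end{proof}

\section{The case $G=U(n)$}\label{sec:Un}

Write $M_n=M(U(n))$, and let $M_\infty$ be the telescope of the $M_n$. These spaces are simply connected. Let $I_d$ be the group of integer-valued polynomials in $k$ of degree at most $d$. It is free on $\binom k0,\ldots,\binom kd$.

\subsection{Stability}

The top Chern class lies in $H^{2n}(BU(n),BU(n-1);\Z)$. So each $z\in H_{2n}(M_n,M_{n-1};\Z)$ determines a function $\chi(z)\colon\Z\to\Z$, given by $k\mapsto\langle V_k^*c_n,z\rangle$.

\begin{proposition}\label{prop:stability}
For $n\ge1$ we have $H_i(M_n,M_{n-1};\Z)=0$ when $i<2n$, and $\chi$ is an isomorphism $H_{2n}(M_n,M_{n-1};\Z)\to I_n$. Moreover, the block sum $(M_1)^n\to M_n$ is surjective on rational homology.
\end{proposition}

The proof uses Segal's configuration spaces \cite{Segal}. It amounts to a calculation in higher Hochschild homology; for the use of Hochschild homology in studying spaces of homomorphisms, see \cite{Gr2}.

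\begin{proof}
For a set $S$, let $F_n(S)$ be the space of orthogonal decompositions $\C^n=\bigoplus_{s\in S}E_s$, which is a disjoint union of flag manifolds. Summing over fibers makes $F_n$ a functor to $U(n)$-spaces. Extend it to spaces by the coend $F_n(Y)=\int^SF_n(S)\times Y^S$, taken over sets with at most $n$ elements. This functor preserves homotopies and commutes with geometric realization. The spectral theorem gives a continuous bijection $F_n((S^1)^q)\to\Hom(\Z^q,U(n))$, which is a homeomorphism by compactness. Hence $\Bcom U(n)=F_n(BS^1)$. If $X$ is the singular simplicial set of $BS^1$, we obtain
\[M_n\simeq\bigl|\,q\mapsto EU(n)\times_{U(n)}F_n(X_q)\,\bigr|.\]
The map $M_{n-1}\to M_n$ labels the last coordinate line by the base point $*$.

The space $EU(n)\times_{U(n)}F_n(S)$ is the disjoint union of the products $\prod_sBU(n_s)$ with $\sum n_s=n$. Let $H=H_*(\CP^\infty;\Z)$, with generators $b_i$ of degree $2i$. Since $H_*(BU(m))=\Sym^m(H)$, the homology of this union is $\Sym^n(\Z[S]\otimes H)$. The identification is natural in $S$, being induced by block sum from $(\CP^\infty\times S)^n$. Stabilization is multiplication by $*\otimes b_0$. So the skeletal spectral sequence of the pair has the form
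\[E^2=\pi_*\Sym^n(Q)\Longrightarrow H_*(M_n,M_{n-1}),\qquad Q=(\Z[X]\otimes H)/\Z(*\otimes b_0).\]
The absolute version has rational $E^2$-term $\Sym^nH_*(M_1;\Q)$, concentrated in even degrees. This proves the last assertion.

By the Dold--Kan correspondence, $Q$ is homotopy equivalent, as a simplicial graded abelian group, to
\[\bigoplus_{(a,i)\ne(0,0)}\widetilde\Z[S^{2a}]\otimes b_i.\]
The functor $\Sym^n$ preserves simplicial homotopies. The homotopy groups of $\Sym^m\widetilde\Z[S^{2a}]$ are the reduced homology groups of $(S^{2a})^{\wedge m}/\Sigma_m$, and for $m\ge1$ these are as follows.
\begin{itemize}
\item For $a=0$ there is a single $\Z$, in degree $0$.
\item For $a=1$ the space is $\CP^m/\CP^{m-1}$, so there is a single $\Z$, in degree $2m$.
\item For $a\ge2$ they vanish in degrees below $2m+2a-2$ \cite[Satz 12.1]{DP}.
\end{itemize}
Thus the $m$-th symmetric power of the summand $(a,i)$ lies in total degree exactly $2m$ if $(a,i)$ is $(0,1)$ or $(1,0)$, and in total degrees at least $2m+2$ otherwise. Expand $\Sym^n$ of the direct sum and apply the K\"unneth theorem. We find that in total degrees at most $2n+1$, the only nonzero terms are
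\[E^2_{2j,\,2n-2j}\cong\Z\qquad(0\le j\le n).\]
This proves the vanishing statement, and shows that $H_{2n}(M_n,M_{n-1})$ is free of rank $n+1$.

Each factor $M_1=\CP^\infty\times BS^1$ of $(M_1)^n$ contains two bottom spheres. Choose the one in $BS^1$ in $j$ of the factors and the one in $\CP^\infty$ in the others, and let $z_j\in H_{2n}(M_n,M_{n-1})$ be the image of the fundamental class of their product. This class has filtration $2j$. It represents $j!$ times a generator of $E^2_{2j,2n-2j}$, because $(S^2)^j\to\SP^j(S^2)=\CP^j$ has degree $j!$. So the $z_j$ span a subgroup of index $\prod_{j\le n}j!$.

On $(M_1)^n$ we have $V_k^*c_n=\prod_i(x_i+ky_i)$, and so $\chi(z_j)=k^j$. It follows that $\chi$ is injective and takes values in $I_n$. The monomials $1,k,\ldots,k^n$ span a subgroup of $I_n$ whose index is also $\prod_{j\le n}j!$. Therefore $\chi$ is onto.
\end{proof}

\subsection{Homotopy groups and sections}

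The space $\Z\times M_\infty$ is the group completion of $\coprod M_n$ under block sum. Gritschacher \cite{Gr1} shows that it is the infinite loop space of a $ku$-module, where $ku$ acts by tensor product, and that the inclusion of $BS^1=\Bcom U(1)$ extends to an equivalence from the free module $ku\wedge BS^1_+$. We restate this in terms of the maps $V_k$.

\begin{lemma}\label{lem:stable}
The odd homotopy groups of $M_\infty$ vanish. For $d\ge1$ there is an isomorphism $\pi_{2d}(M_\infty)\cong I_d$ under which $(V_k)_*\colon\pi_{2d}(M_\infty)\to\pi_{2d}(BU)=\Z$ is evaluation at $k$. There is a map $\beta\colon BSU\to M_\infty$ such that $V_k\circ\beta$ is $\binom k2$ times the canonical map $BSU\to BU$.
\end{lemma}

\begin{proof}
Let $t\in\pi_2(ku)$ be the Bott element, and write the canonical line bundle on $BS^1$ as $1+t\xi$ with $\xi\in ku^2(BS^1)$. Let $w_k\colon ku\wedge BS^1_+\to ku$ be the module map given by $(1+t\xi)^k$. The pullbacks of the Chern character along $V_k$ and along $\Omega^\infty w_k$ are both additive for block sum, and both equal $e^{x+ky}$ on $M_1$. By the last assertion of Proposition \ref{prop:stability}, they coincide. Maps from spheres or from $BSU$ to $BU$ are determined by their Chern characters, so we may replace $V_k$ by $\Omega^\infty w_k$.

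The module $ku_*(BS^1)$ is free over $\Z[t]$ on classes $\beta_j$ dual to $\xi^j$, and $w_k(\beta_j)=\binom kjt^j$. This gives the homotopy groups. Multiplication by $\beta_2$ is a map $\Sigma^4ku\to ku\wedge BS^1_+$, and on infinite loop spaces it gives $\beta$.
\end{proof}

\begin{theorem}\label{thm:Un}
Let $G$ be $U(n)$ or $SU(n)$, with $n\ge2$. Then $\Ecom G\to\Ecom U$ is $(2n+1)$-connected, and
\[\pi_i(\Ecom G)\cong\begin{cases}\Z^{d-1}& i=2d,\ 1\le d\le n,\\ 0& i\text{ odd},\ i<2n,\\ (\Z/n!)^n& i=2n+1.\end{cases}\]
Every map from a CW-complex of dimension at most $2n$ to $BSU(n)$ lifts through $\cm$ up to homotopy.
\end{theorem}

\begin{proof}
We may take $G=U(n)$. By Proposition \ref{prop:stability} and the Hurewicz theorem, the pair $(M_\infty,M_n)$ is $(2n+1)$-connected, and $\chi$ identifies
\[\pi_{2n+2}(M_\infty,M_n)\cong H_{2n+2}(M_{n+1},M_n)\cong I_{n+1}.\]
We also have $\pi_{2n+2}(M_{n+1})=\pi_{2n+2}(M_\infty)\cong I_{n+1}$ by Lemma \ref{lem:stable}. The class $c_{n+1}$ takes the value $\pm n!$ on a generator of $\pi_{2n+2}(BU)$ \cite{Bott}. So the exact sequence of the pair reads
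\[I_{n+1}\xrightarrow{\ \pm n!\ }I_{n+1}\longrightarrow\pi_{2n+1}(M_n)\longrightarrow0.\]
Comparing with the sequence of $(BU,BU(n))$, we see that $V_k$ induces evaluation at $k$ from $\pi_{2n+1}(M_n)=I_{n+1}/n!$ to $\pi_{2n+1}(BU(n))=\Z/n!$.

Now $\pi_i(\Ecom G)$ is the kernel of $(V_0,V_1)_*$ on $\pi_i(M_n)$. For $i=2d\le2n$ this kernel is free on $\binom k2,\ldots,\binom kd$, and for odd $i<2n$ it is zero. For $i=2n+1$ it is the free $\Z/n!$-module on $\binom k2,\ldots,\binom k{n+1}$. The groups with $i\le2n$ map isomorphically to those of $\Ecom U$, and $\pi_{2n+1}(\Ecom U)=0$, which gives the connectivity statement.

Finally, let $f\colon K\to BSU(n)$ with $\dim K\le2n$. The composite $K\to BSU\xrightarrow{\beta}M_\infty$ lifts to a map $g\colon K\to M_n$. The maps $V_0g$ and $V_1g$ are stably trivial, hence trivial by the bound on $\dim K$. So $g$ lifts to $\tilde g\colon K\to\Ecom G$. Since $\binom{-1}2=1$, Lemma \ref{lem:Vk} shows that $\cm\tilde g$ and $f$ agree in $[K,BU]$. But $[K,BSU(n)]=[K,BSU]$ injects into $[K,BU]$, so $\cm\tilde g\simeq f$.
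\end{proof}

\begin{remark}
For $n=2$ we get $\pi_4=\Z$ and $\pi_5=(\Z/2)^2$, in agreement with the equivalence $\Ecom SU(2)\simeq S^4\vee\Sigma^4\RP^2$ of \cite{lowdim}.
\end{remark}

We finish by improving Theorem \ref{thm:split} for the unitary groups. The way in which $SU(n)$ is rebuilt from its generating complex below is well known; compare \cite{Th}.

\begin{corollary}
Let $G$ be $U(n)$ or $SU(n)$, and let $p$ be an odd prime with $2\le n\le(p-1)(p-2)+1$. Then $\Omega\cm$ has a $p$-local homotopy section.
\end{corollary}

\begin{proof}
Let $A=\Sigma\CP^{n-1}\subset SU(n)$, so that $H_*(SU(n))$ is the exterior algebra on $\widetilde H_*(A)$. As $\Sigma A$ has dimension $2n$, the map $\Sigma A\to BSU(n)$ lifts through $\cm$. Hence $\Omega\Sigma A\to SU(n)$ factors through $\Omega\cm$.

Localize at $p$. Then $A\simeq A_1\vee\cdots\vee A_{p-1}$, where $A_i$ consists of the cells of dimension $2j+1$ with $j\equiv i\pmod{p-1}$ \cite{MNT}. Each $A_i$ has fewer than $p-1$ cells, all of odd dimension. For such a complex, Cohen and Neisendorfer \cite{CN} construct an $H$-space $N_i$ whose mod $p$ homology is exterior on $\widetilde H_*(A_i)$, and a map $N_i\to\Omega\Sigma A_i$ inducing the standard inclusion on $\widetilde H_*(A_i)$ (see also \cite[Theorem 2.1]{Beben}). Multiplying these gives a map
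\[\prod_iN_i\to\Omega\Sigma A\to SU(n).\]
On mod $p$ homology this is a map of connected coalgebras of the same finite dimension, and it is an isomorphism on primitives. So it is an equivalence, and it factors through $\Omega\cm$.
\end{proof}

\paragraph{Question.} At the prime $2$, the map $\Omega\cm$ splits for $SU(2)$ and for $SU$, but not for $SU(3)$. Does it split for $SU(n)$ for any finite $n\ge4$?

\end{document}
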